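\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\Et}{\mathbb{E}^{\widetilde{P}}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\st}{\widetilde{s}}
\newcommand{\vt}{\widetilde{v}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qv}[1]{\langle #1\rangle}

\begin{document}

\title{On the martingale property in local-stochastic volatility models
based on time-homogeneous diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
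\maketitle

\begin{abstract}
Bernard, Cui and McLeish (2017) decide by integral tests whether a price
$dZ=Zb(Y)dW^{(1)}$, driven by a correlated one-dimensional diffusion $Y$, is a
martingale or a uniformly integrable martingale. They leave open the model
$dZ=Z^{\alpha}b(Y)dW^{(1)}$. We classify it for every real $\alpha$ and every
correlation $-1<\rho<1$, with no additional assumption on $Y$ or $b$. For
$\alpha<1$ the price is a martingale if and only if the integrated variance of
the factor is finite, whatever the correlation. For $\alpha>1$ it is always a
strict local martingale. The results hold for general local volatility
functions $\eta(Z)$ under a growth condition, and for concave $\eta$ this
condition is also necessary for the tests to be valid. When $|\rho|=1$, no test
on the coefficients alone exists. The proofs rest on local time bounds that are
uniform in the coefficients.
\end{abstract}

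\section{Introduction}

Necessary and sufficient conditions are known for the stock price in a
one-factor stochastic volatility model to be a true martingale, provided that
its diffusion coefficient is linear in the price. This paper removes the
linearity. We consider
\begin{equation}\label{model}
dZ_t=\eta(Z_t)\,b(Y_t)\,dW^{(1)}_t,\qquad
dY_t=\mu(Y_t)\,dt+\sigma(Y_t)\,dW_t,\qquad d\qv{W^{(1)},W}_t=\rho\,dt .
\end{equation}

For $b\equiv1$, Delbaen and Shirakawa (2002) and Kotani (2006) show that $Z$ is
a martingale exactly when $\int^\infty z\,\eta^{-2}(z)dz=\infty$. For
$\eta(z)=z$, Mijatovi\'c and Urusov (2012a) settle the case $|\rho|=1$, and
Bernard, Cui and McLeish (2017) settle every $\rho$. Both papers assume only
local integrability of the coefficients. Lions and Musiela (2007) and Andersen
and Piterbarg (2007) study factors with power-type diffusion coefficients, for
which they also allow $\eta(z)=z^\alpha$ with $\alpha<1$. Later work extends the
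theory of stochastic exponentials to reflecting and general one-dimensional
diffusions (Desmettre, Leobacher and Rogers (2021), Criens and Urusov (2022))
and to several dimensions (Criens and Glau (2018), Bayraktar and Xing (2026)).
The pair $(Y,Z)$ can be viewed as a two-dimensional factor. However, the exact
multi-dimensional criteria need regular coefficients and a special structure,
such as a reduction to a scalar diffusion, and \eqref{model} has neither in
general. In their Remark 2.1, Bernard, Cui and McLeish (2017) single out
$\eta(z)=z^\alpha$ as a model that their method does not reach. The obstacle is
that, once $Z$ is taken as num\'eraire, the drift of $Y$ becomes
$\mu+\rho b\sigma\,\eta(Z)/Z$. Then $Y$ is no longer a Markov process, and
Feller's test does not apply.

We make three contributions. First, Theorems \ref{mart} and \ref{ui} show that
both tests of Bernard, Cui and McLeish, computed with the drift
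$\mu+a\rho b\sigma$, are necessary and sufficient whenever $|\rho|<1$,
\begin{equation}\label{key}
\sup_{z\geq1}\ \Big(\frac{\eta(z)}{z}-a\Big)^{2}\int_1^z\frac{x\,dx}{\eta^2(x)}<\infty ,
\end{equation}
and a doubling condition holds, which is automatic for non-decreasing $\eta$.
Their result for $|\rho|<1$ is the case $\eta(z)=z$, $a=1$. The case $a=0$
contains all powers $\alpha<1$, and there the correlation drops out. Second,
Theorem \ref{strict} shows that $Z$ is always a strict local martingale for a
class of $\eta$ that contains all powers $\alpha>1$. Third, we prove that the
restrictions are real. If $\eta$ is concave and \eqref{key} fails, however
slightly, the martingale test gives a wrong answer for some factor (Theorem
\ref{sharp}). If $|\rho|=1$, the martingale property can depend on the initial
value of the factor (Proposition \ref{perfect}).

Section \ref{s2} describes the model and the change of num\'eraire. Section
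\ref{s3} proves the local time bounds and classifies integral functionals of the
non-Markovian factor. Section \ref{s4} contains the main results, Section
\ref{s5} gives examples, and Section \ref{s6} lists what remains open.

\section{A probabilistic criterion for the martingale property}\label{s2}

\subsection{Probabilistic setup}

Let $J=(\ell,r)$, $-\infty\leq\ell<r\leq\infty$, and let
$\mu,\sigma,b:J\to\mathbb R$ be Borel functions with
\begin{equation}\label{ES}
\sigma\neq0\ \text{ on }J,\qquad
\frac1{\sigma^2},\ \frac{\mu}{\sigma^2},\ \frac{b^2}{\sigma^2}\in L^1_{loc}(J),
\qquad b\text{ is not a.e. zero.}
\end{equation}
We assume \eqref{ES} throughout. Its last part only excludes the case
$Z\equiv1$. Under $P$, let $(Y,W)$ be a weak solution of the second equation in
\eqref{model} with $Y_0=x_0\in J$, absorbed at its exit time $\zeta$ from $J$.
Let $W^{(2)}$ be a Brownian motion independent of $(Y,W)$, and
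$W^{(1)}=\rho W+\sqrt{1-\rho^2}\,W^{(2)}$. Let $\eta:(0,\infty)\to(0,\infty)$ be
locally Lipschitz, and put
\[
\theta(z)=\frac{\eta(z)}{z},\qquad \varphi_t=\int_0^tb^2(Y_u)\,du .
\]
By the occupation times formula, $\varphi_t<\infty$ for $t<\zeta$. So the first
equation in \eqref{model}, with $Z_0=1$ and absorption at zero, has a unique
solution on $[0,\zeta)$. It is a non-negative local martingale, hence has a
finite limit at $\zeta$, where we freeze it. For $T\in(0,\infty]$, $Z$ is a
uniformly integrable martingale on $[0,T]$ if and only if $\E^P[Z_T]=1$.

We use one of two conditions on $\eta$. Write
\[
I(z)=1+\int_1^z\frac{x\,dx}{\eta^2(x)},\qquad
I_\infty(z)=\int_z^\infty\frac{x\,dx}{\eta^2(x)} .
\]
\begin{itemize}
\item[(A)] There are $a\geq0$ and $C$ such that $(\theta(z)-a)^2I(z)\leq C$ and
$I(2z)\leq CI(z)$ for $z\geq1$.
\item[(B)] $I_\infty$ is finite, and there is $C$ such that
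$\theta^2(z)I_\infty(z)\leq C$ and $I_\infty(z)\leq CI_\infty(2z)$ for $z\geq1$.
In this case we set $a=0$.
\end{itemize}
Under (A), $\theta$ is bounded on $[1,\infty)$. Hence $I(\infty)=\infty$ and
$\theta(z)\to a$. For $a>0$, condition (A) says exactly that
$\theta(z)=a+O((\log z)^{-1/2})$. By Karamata's theorem, a function $\eta$ that
is regularly varying at infinity with index $\alpha$ satisfies (A) with $a=0$ if
$\alpha<1$, and (B) if $\alpha>1$. If $\eta$ is non-decreasing, then
$I(2z)-I(z)\leq3z^2/(2\eta^2(z))$ and $I(z)\geq1+(z^2-1)/(2\eta^2(z))$, so the
second inequality in (A) is automatic.

Given $a$, define for $x\in[\ell,r]$
\begin{gather*}
\st(x)=\int_{x_0}^x\exp\Big\{-\int_{x_0}^y
\frac{2(\mu+a\rho b\sigma)}{\sigma^2}(u)\,du\Big\}dy,\\
\vt(x)=\int_{x_0}^x\frac{2(\st(x)-\st(y))}{\st'(y)\sigma^2(y)}\,dy,\qquad
\vt_b(x)=\int_{x_0}^x\frac{2(\st(x)-\st(y))\,b^2(y)}{\st'(y)\sigma^2(y)}\,dy .
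\end{gather*}
Both $\vt$ and $\vt_b$ are infinite at an endpoint where $\st$ is infinite.
Whether these functions are finite at an endpoint does not depend on $x_0$. For
$a=0$ we write $s,v,v_b$.

\subsection{Properties of the price under the F\"ollmer measure}

The following construction is classical; see F\"ollmer (1972), Sin (1998) and
Carr, Fisher and Ruf (2014). Take strictly monotone sequences
$\ell_n\downarrow\ell$ and $r_n\uparrow r$ with $\ell_1<x_0<r_1$, and let
\[
T_n=\inf\{t:\ Y_t\notin(\ell_n,r_n)\ \text{ or }\ Z_t\geq n+1\}.
\]
Under $P$ these times are finite and increase strictly to $\zeta$. The laws under
$Z_{T_n}\cdot P$ of $(Y,Z,W,W^{(1)})$ stopped at $T_n$ are consistent.
Kolmogorov's extension theorem gives a probability $\Pt$ and continuous
processes, denoted by the same letters, on $[0,\xi)$ with $\xi=\lim T_n$. We use
their natural filtration. For a stopping time $S$ and $A\in\F_S$, optional
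stopping and monotone convergence give
\begin{equation}\label{dens}
\Pt(A\cap\{S<\xi\})=\E^P[Z_S;\,A\cap\{S<\zeta\}].
\end{equation}
In particular $Z>0$ on $[0,\xi)$ under $\Pt$. By Girsanov's theorem there are
$\Pt$-Brownian motions $\Wt,\Wt^{(1)}$ with correlation $\rho$, which we extend
beyond $\xi$ when needed, such that on $[0,\xi)$
\begin{equation}\label{tilde}
\begin{aligned}
dY_t&=\big(\mu(Y_t)+\rho\,\theta(Z_t)b(Y_t)\sigma(Y_t)\big)dt+\sigma(Y_t)\,d\Wt_t,\\
d\log Z_t&=\theta(Z_t)b(Y_t)\,d\Wt^{(1)}_t+\tfrac12\theta^2(Z_t)\,d\varphi_t .
\end{aligned}
\end{equation}

\begin{lem}\label{basic}
Under $\Pt$ the limit $Z_\xi=\lim_{t\uparrow\xi}Z_t$ exists in $(0,\infty]$, and
the following hold.

(i) $1-\E^P[Z_T]=\Pt(\xi\leq T,\ Z_\xi=\infty)$ for $T\in(0,\infty]$.

(ii) $Z_\xi<\infty$ implies $\varphi_\xi<\infty$ a.s. The converse holds if
$\theta$ is bounded on $[1,\infty)$.

(iii) For $z>0$ and a stopping time $S$, on $\{S<\xi\}$,
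\[
\Pt\Big(\inf_{S\leq t<\xi}Z_t\leq z\,\Big|\,\F_S\Big)\leq\frac z{Z_S},\qquad
\Et\Big[\int_S^\xi\one_{\{Z_t\geq z\}}d\varphi_t\,\Big|\,\F_S\Big]\leq2I_\infty(z).
\]
\end{lem}

\begin{proof}
By \eqref{tilde}, $\log Z$ is a Brownian motion with drift $1/2$, run with the
clock $\int\theta^2(Z)d\varphi$. So $Z_\xi$ exists, is positive, and is finite
exactly when the clock stays finite. This gives (ii). Part (iii) holds because
$1/Z$ is a positive local martingale, and because the expected occupation density
of Brownian motion with drift $1/2$ is at most $2$.

For (i), let $S_m=\inf\{t:Z_t>m\}$ with $m>1$. Under $P$, $S_m<\zeta$ whenever
$S_m$ is finite. Optional stopping and \eqref{dens} give
$1-\E^P[Z_T;S_m\geq T]=mP(S_m<T)=\Pt(S_m<T\wedge\xi)$. Let $m\to\infty$.
\end{proof}

\begin{lem}\label{reach}
Let $|\rho|<1$, $y\in J$, $m>1$ and $T>0$. Then
$S=\inf\{t:Y_t=y,\ Z_t\geq m\}$ satisfies $\Pt(S<T\wedge\xi)>0$.
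\end{lem}

\begin{proof}
By \eqref{dens} it is enough to show $P(S<T\wedge\zeta)>0$. A regular
one-dimensional diffusion hits any interior point within any given time with
positive probability (Bruggeman and Ruf (2016)). Also $\varphi$ is positive once
$Y$ has crossed an interval on which $b$ is not a.e.\ zero, since local time is
positive in the interior of the range. Hence there is a time $\tau$, depending
only on $Y$, such that $E=\{\tau<T\wedge\zeta,\ Y_\tau=y,\ \varphi_\tau>0\}$ has
positive probability.

Condition on $(Y,W)$, on the event $E$. Then $\int_0^tb(Y)dW$ is a fixed
continuous function of $\varphi_t$, and $\int_0^t b(Y)dW^{(2)}$ is a Brownian
motion in the clock $\varphi_t$. Wiener measure has full support and $|\rho|<1$.
So for all $k,\delta>0$, with positive conditional probability,
\[
\sup_{t\leq\tau}\Big|\int_0^tb(Y_u)dW^{(1)}_u-k\varphi_t\Big|<\delta .
\]
For $H(z)=\int_1^zdx/\eta(x)$ we have $dH(Z)=b(Y)dW^{(1)}-\frac12\eta'(Z)d\varphi$.
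Let $C$ be a Lipschitz constant of $\eta$ on $[1/2,2m]$. On the event above,
$H(Z)$ increases by at least $(k-C)(\varphi_t-\varphi_{t'})-2\delta$ over any
$[t',t]\subset[0,\tau]$ during which $Z\in[1/2,2m]$. For small $\delta$ and large
$k$ it follows that $Z$ avoids $1/2$, reaches $2m$ before $\tau$, and then stays
above $m$ until $\tau$. Thus $S\leq\tau$.
\end{proof}

\section{Classification of integral functionals of perturbed diffusions}\label{s3}

We first study a local martingale perturbed by a drift whose size is governed by
a second process. Let $\J$ be an open interval, $\beta\in L^2_{loc}(\J)$ and
$\Lambda\geq1$. Under a probability $Q$, let $X$ and $U$ be continuous
semimartingales on a stochastic interval $[0,\nu)$, with $X$ taking values in
$\J$. Put
\[
R=e^U,\qquad \gamma=|\beta(X)|/R,\qquad \varepsilon=\Lambda^{-3}.
\]
We call $(X,U)$ a \emph{$\Lambda$-pair} if the drifts of $X$ and $U$ are
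$p\,d\qv X$ and $k\,d\qv X$, if $d\qv U=q^2d\qv X$ and
$d\qv{X,U}=\rho q\,d\qv X$, and if the processes $p,q,k$ satisfy
\begin{equation}\label{pair}
|p|\leq\Lambda\gamma,\qquad|q|\leq\Lambda\gamma,\qquad
\Lambda^{-1}\gamma^2\leq\pm k\leq\Lambda\gamma^2 .
\end{equation}
The sign is fixed. The pair is \emph{increasing} for $+$ and \emph{decreasing}
for $-$.

Let $\tau_x$ be the hitting time of $x$ by $X$, and
$S_\lambda=\inf\{t:R_t\geq\lambda\}$. Such times are infinite if they do not
occur before $\nu$. Let $L^x$ be the local time of $X$, that is, its occupation
density with respect to $d\qv X$, frozen after $\nu$. The drift of $\Phi(X,U)$ is
$\LL\Phi\,d\qv X$, where
\[
\LL\Phi=\tfrac12\Phi_{xx}+p\,\Phi_x+\rho q\,\Phi_{xu}+\tfrac12q^2\Phi_{uu}+k\,\Phi_u .
\]
Below, $\Phi_{xx}$ is always a finite sum of terms $f(x)g(x,u)$ with $f$ locally
integrable and $g$ continuous. It\^o's formula extends to such $\Phi$ by
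mollifying in $x$ and using the occupation times formula. A jump of $\Phi_x$ at
$0$ adds the usual Tanaka term.

The definition is invariant under $X\mapsto(X-y)/\delta$,
$\beta\mapsto\delta\beta(y+\delta\,\cdot)$ for $\delta\neq0$, and this map divides
local times by $|\delta|$. It is also preserved by restarting at a stopping time.
So all bounds below hold conditionally after any stopping time, and we may treat
$(X_0,U_0)$ as deterministic. When $[0,1]\subset\J$ we write
\[
D(x)=\int_0^x|\beta(x')|\,dx',\qquad 0\leq x\leq1 .
\]
None of the constants in Sections \ref{s31} and \ref{s32} depends on $\beta$ or
on $U_0$.

\subsection{An upper bound for the local time}\label{s31}

\begin{pr}\label{upper}
There is $C_0=C_0(\Lambda)$ such that every $\Lambda$-pair, with any
$\rho\in[-1,1]$, satisfies $\E^Q[L^y_{\tau_x}]\leq C_0|x-y|$ for all $x\neq y$ in
$\J$.
\end{pr}

\begin{proof}
We may take $y=0$, $x=1$ and $X_0<1$. If $D(1)=0$, then $X$ has no drift in
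$[0,1]$, and Tanaka's formula gives $\E^Q[L^0_{\tau_1}]\leq2$. Let $D(1)>0$. In
this proof $C$ denotes constants that depend only on $\Lambda$. Put
\[
\omega(\lambda)=\frac{\lambda}{(1+\lambda)^2},\qquad
\phi(\lambda)=\frac1{1+\lambda}+(2\Lambda+2)\,\omega(\lambda),\qquad\lambda\geq0 .
\]
Then
\begin{equation}\label{om}
\omega'\geq-\omega,\qquad \tfrac12\phi'-\Lambda\phi\geq-C\omega .
\end{equation}
For the second inequality, note that its left side equals $1/2$ at $0$, and that
$\phi+|\phi'|\leq C\omega$ away from $0$. Moreover
$|(\lambda\partial_\lambda)^i\omega|\leq\omega$ and
$|(\lambda\partial_\lambda)^i\phi|\leq C\omega$ for $i=1,2$. From now on
$\omega$ and $\phi$ are evaluated at $\lambda=D(x)e^{-u}$. Define
\[
w(u)=\int_0^1\omega(D(x)e^{-u})\,dx,\qquad
H(x,u)=\frac1{w(u)}\int_0^x\omega(D(x')e^{-u})\,dx',\qquad F=\phi+\omega H .
\]
Since $\int_0^\infty\omega(\lambda)d\lambda/\lambda=1$, we have
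$\int_{\mathbb R}w\leq1$. Also $|w'|,|w''|\leq w$, $0\leq H\leq1$ and
$|H_u|+|H_{uu}|\leq C$. Hence
\[
F(0,u)=1,\quad 0\leq F\leq C,\quad|F_u|+|F_{uu}|\leq C\omega,\quad
F_x=|\beta(x)|e^{-u}(\phi'+\omega'H)+\omega^2/w .
\]
For a constant $C_1$ to be chosen, let $G(-\infty)=0$ and
$G'(u)=C_1\int_{\mathbb R}w(u')e^{-\varepsilon|u-u'|}du'$. Then
$0\leq G\leq2C_1/\varepsilon$ and $|G''|\leq\varepsilon G'$. Since
$w(u')\geq w(u)e^{-|u-u'|}$, we also have $G'\geq C_1w$. With the sign of
\eqref{pair},
\[
\LL(\pm G)\geq\frac{\gamma^2G'}{2\Lambda}\geq\frac{C_1}{2\Lambda}\gamma^2w .
\]
Let $\Phi(x,u)=\int_0^{x^+}F(x',u)\,dx'\pm G(u)$ for $x\leq1$. For $x<0$ we get
$\LL\Phi\geq0$. For $0<x<1$, the bounds above and \eqref{om} give
\begin{align*}
\LL\Phi&=\tfrac12F_x+pF+\rho qF_u+\int_0^x\big(\tfrac12q^2F_{uu}+kF_u\big)dx'+\LL(\pm G)\\
&\geq\frac{\omega^2}{2w}-C\gamma\omega+\Big(\frac{C_1}{2\Lambda}-C\Big)\gamma^2w .
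\end{align*}
This is non-negative for $C_1=2\Lambda C+\Lambda C^2$. The jump of $\Phi_x$ at $0$
is $1$. So $\Phi(X,U)-\frac12L^0$ is a local submartingale up to $\tau_1$. As
$|\Phi|$ is bounded in terms of $\Lambda$ alone, localization and monotone
convergence finish the proof.
\end{proof}

\subsection{A lower bound for the local time}\label{s32}

In this subsection the pair is increasing. Then \eqref{pair} gives
\begin{equation}\label{powers}
\LL e^{-\varepsilon u}\leq-\frac{\gamma^2}{2\Lambda^4}\,e^{-\varepsilon u},\qquad
\LL e^{(2-\varepsilon)u}\geq\frac{\gamma^2}{\Lambda}\,e^{(2-\varepsilon)u}.
\end{equation}
We need two lemmas. The first says that the drift is harmless once $R$ is much
larger than $D$. The second says that, while $X$ crosses an interval, $R$ has a
fair chance of becoming that large.

\begin{lem}\label{free}
Let $K_0=6\Lambda\,4^{1/\varepsilon}$, $[0,1]\subset\J$, $0<x_1\leq1$ and $d>0$. If
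$X_0\leq x_1$, $D(x_1)\leq d$ and $R_0\geq K_0d$, then
\[
\E^Q\big[\exp(-L^0_{\tau_{x_1}});\ \tau_{x_1}<\infty\big]\leq1-(x_1-X_0^+)/4 .
\]
\end{lem}

\begin{proof}
Put $\lambda=6\Lambda d$, $\chi(u)=(\lambda e^{-u})^\varepsilon$, and
\[
F(x,u)=1-\Big(1+\frac{D(x)}d\Big)\chi(u),\qquad
\Phi(x,u)=\int_{x^+}^{x_1}F(x',u)\,dx' .
\]
Stop when $X=x_1$ or $R=\lambda$. Until then $\chi\leq1$, $|F|\leq1$ and
$|F_u|\leq2$. For $0<x<x_1$ we have
$\Phi_{xx}=\chi|\beta|/d=6\Lambda\gamma(R/\lambda)^{1-\varepsilon}\geq6\Lambda\gamma$,
and therefore $\frac12\Phi_{xx}+p\Phi_x+\rho q\Phi_{xu}\geq0$. These three terms
vanish for $x<0$. The other two terms of $\LL\Phi$ have a non-negative sum by
\eqref{powers}. So $\LL\Phi\geq0$.

The jump of $\Phi_x$ at $0$ is at least $-1$, and $2-\Phi\geq1$. Hence
$e^{-L^0}(2-\Phi(X,U))$ is a positive local supermartingale. Initially
$\chi\leq1/4$ and $F\geq1/2$, so it starts at or below $2-(x_1-X_0^+)/2$. When we
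stop, $\Phi\leq0$, so it is at least $2e^{-L^0}$. The claim follows.
\end{proof}

\begin{lem}\label{cross}
Let $|\rho|<1$ and $K\geq1$. Let $a_1<a_2<a_3$ in $\J$ satisfy
$a_2-a_1\leq4(a_3-a_2)$ and $d=\int_{a_1}^{a_2}|\beta|>0$. If $X_0=a_1$, then
$Q(\tau_{a_3}<S_{Kd})\leq1-c$, where $c>0$ depends only on $K,\Lambda,\rho$.
\end{lem}

\begin{proof}
Put $n=16\Lambda^6+4$ and $\beta_1=|\beta|\one_{[a_1,a_2]}$. For $x\leq a_3$ let
\[
D_1(x)=\int_{-\infty}^x\beta_1,\qquad
g(x)=\Big(\frac1{a_3-a_1}\int_{-\infty}^xD_1^n\Big)^{2/n}.
\]
Then $g\leq D_1^2$, $g(a_3)\geq d^2/5$ and $g(a_2)\leq(4/5)^{2/n}g(a_3)$. Where
$g>0$,
\begin{equation}\label{gpp}
g''=\frac{n\beta_1}{D_1}\,g'-\Big(\frac n2-1\Big)\frac{g'^2}g
\leq n\beta_1^2-\Big(\frac n4-1\Big)\frac{g'^2}g
=n\beta_1^2-4\Lambda^6\frac{g'^2}{g} .
\end{equation}
Let $a_0$ be the last zero of $D_1$. By the Cauchy--Schwarz inequality,
$g(x)=o(x-a_0)$ as $x\downarrow a_0$. By \eqref{gpp}, $g'-n\int\beta_1^2$ is
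monotone on $(a_0,a_3]$. So $g'(a_0+)$ exists and is zero, and $g'$ is absolutely
continuous across $a_0$.

\emph{Step 1: $R$ reaches a fixed fraction of $d$.} By \eqref{powers} and
\eqref{gpp}, where $g>0$,
\[
\LL(ge^{-\varepsilon u})\leq R^{-\varepsilon}\Big(\frac n2\beta^2
-2\Lambda^6\frac{g'^2}g+2\Lambda\gamma g'-\frac{\gamma^2g}{2\Lambda^4}\Big)
\leq\frac n2\gamma^2R^{2-\varepsilon}.
\]
The left side vanishes where $g=0$. Let $\lambda=d/\sqrt{20n\Lambda}$, and let
$\tau'$ be the first time that $g(X)=g(a_3)/2$. Suppose $R_0<\lambda$. Then
$g(X)R^{-\varepsilon}+n\Lambda(\lambda^{2-\varepsilon}-R^{2-\varepsilon})$ is a
non-negative local supermartingale up to $\tau'\wedge S_\lambda$. It starts below
$n\Lambda\lambda^{2-\varepsilon}$, and on $\{\tau'<S_\lambda\}$ it reaches
$\lambda^{-\varepsilon}d^2/10$. Hence $Q(\tau'<S_\lambda)\leq1/2$. This is trivial
if $R_0\geq\lambda$.

\emph{Step 2: $R$ goes on to $Kd$.} Restart at $S_\lambda$, on the event that
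$S_\lambda$ is finite and $S_\lambda\leq\tau'$. We may assume that $R<Kd$ at that
time. Put $\psi=g/g(a_3)$, $h=1+u-\log\lambda$ and
\[
\Phi(x,u)=(1-\psi(x))^Nh^Ne^{mh},\qquad N=2/(1-|\rho|),
\]
with $m>0$ to be chosen. Stop when $R=Kd$ or $\Phi=0$. Until then, \eqref{gpp}
and the bounds on $g(a_2)$ and $g(a_3)$ give $\psi''/(1-\psi)\leq C\gamma^2$, with
$C=C(K,\Lambda)$. Write $A=N\psi'/(1-\psi)$ and $B=q(N/h+m)$. Since
$Nq^2/h^2\leq B^2/N$,
\begin{align*}
\frac{\LL\Phi}\Phi&=\frac{1-1/N}2A^2-\frac{N\psi''}{2(1-\psi)}-pA-\rho AB
+\frac12\Big(B^2-\frac{Nq^2}{h^2}\Big)+k\Big(\frac Nh+m\Big)\\
&\geq\frac{1-|\rho|}4A^2-\Lambda\gamma A+\Big(\frac m\Lambda-CN\Big)\gamma^2 .
\end{align*}
This is non-negative for large $m=m(K,\Lambda,\rho)$. So $\Phi(X,U)$ is a
submartingale. It starts at or above $2^{-N}$ and is bounded by a constant
$\Phi^*=\Phi^*(K,\Lambda,\rho)$. It therefore vanishes before $S_{Kd}$ with
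conditional probability at most $1-2^{-N}/\Phi^*$. As $\Phi(a_3,\cdot)=0$, the two
steps give the lemma with $c=2^{-N-1}/\Phi^*$.
\end{proof}

\begin{pr}\label{lower}
Let $|\rho|<1$. There is $c_0=c_0(\Lambda,\rho)>0$ such that every increasing
$\Lambda$-pair with $X_0=y$ satisfies, for all $x\neq y$ in $\J$,
\[
\E^Q\big[\exp\big(-L^y_{\tau_x}/|x-y|\big);\ \tau_x<\infty\big]\leq1-c_0 .
\]
\end{pr}

\begin{proof}
Take $y=0$ and $x=1$. If $D(1/2)=0$, apply Lemma \ref{free} with $x_1=1/2$ and
$d=R_0/K_0$. Otherwise put, for $j\in\mathbb Z$,
\[
y_j=1\wedge\inf\{x\in[0,1]:D(x)\geq2^j\},\qquad\delta_j=y_{j+1}-y_j ,
\]
so that $1/2\leq\sum_j\delta_j\leq1$. Call $j$ good if $\delta_j>0$ and
$\delta_{j-1}\leq2\delta_j$. Every other index has $\delta_j\leq\delta_{j-1}/2$,
so the good indices carry at least half of the sum. Hence there is a finite set
$\mathcal G$ of good indices of one parity with
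$\sum_{j\in\mathcal G}\delta_j\geq1/10$.

Let $j\in\mathcal G$ and restart at $\tau_{y_{j-1}}$. Apply Lemma \ref{cross} with
$(a_1,a_2,a_3)=(y_{j-1},y_j,y_j+\delta_j/2)$, $d=2^{j-1}$ and $K=4K_0$. It shows
that the conditional probability $\pi$ that $X$ hits $a_3$ before $R$ reaches
$K_02^{j+1}$ is at most $1-c$. If $R$ reaches this level first, apply Lemma
\ref{free} at that moment, with $x_1=y_{j+1}$ and $d=2^{j+1}$. On
$\{\tau_{y_{j-1}}<\infty\}$ we obtain
\[
\E^Q\big[\exp\big(L^0_{\tau_{y_{j-1}}}-L^0_{\tau_{y_{j+1}}}\big);\,
\tau_{y_{j+1}}<\infty\,\big|\,\F_{\tau_{y_{j-1}}}\big]
\leq\pi+(1-\pi)\Big(1-\frac{\delta_j}8\Big)\leq1-\frac{c\,\delta_j}8 .
\]
The time intervals $[\tau_{y_{j-1}},\tau_{y_{j+1}}]$, $j\in\mathcal G$, do not
overlap. Multiplying the bounds gives the result with $1-c_0=e^{-c/80}$.
\end{proof}

\subsection{Convergence and divergence under $\Pt$}

We return to \eqref{tilde}. Let $X=\st(Y)$ and $\J=\st(J)=(\ell',r')$. Define
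$\beta$ and $f$ on $\J$ by
\[
\beta\circ\st=\frac b{\st'\sigma},\qquad f\circ\st=\frac1{(\st'\sigma)^2}.
\]
By \eqref{ES}, $\beta^2$ and $f$ are locally integrable, $f>0$, and $\beta$ is not
a.e.\ zero. We have
\begin{gather}
dt=f(X_t)\,d\qv X_t,\qquad d\varphi_t=\beta^2(X_t)\,d\qv X_t,\label{clock}\\
\vt(r)=2\int_0^{r'}(r'-x)f(x)\,dx,\qquad
\vt_b(r)=2\int_0^{r'}(r'-x)\beta^2(x)\,dx,\label{tests}
\end{gather}
and similarly at $\ell$.

\begin{lem}\label{ispair}
Assume (A) or (B), and let $z_0\in(0,1]$. There are a function $h$ and a constant
$\Lambda$ with the following property. Start at a stopping time at which
$Z>z_0$, and let $\nu$ be the minimum of $\xi$ and the next time that $Z=z_0$.
Then $(X,h(\log Z))$ is a $\Lambda$-pair under $\Pt$ up to $\nu$. It is increasing
under (A) and decreasing under (B).
\end{lem}

\begin{proof}
Let $I_*(z)=1+\int_{z_0}^zx\eta^{-2}(x)dx$ under (A), and $I_*=I_\infty$ under (B).
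The inequalities in (A) or (B) hold for $I_*$ and $z\geq z_0$, with another
constant. Put $x_1=\log z_0$ and $\iota(x)=\frac12\log I_*(e^x)$, so that
$\iota'(x)=\pm1/(2\theta^2I_*)(e^x)$. Let $h$ solve $h+h'=\iota$ with
$h(x_1)=\iota(x_1)$. Then
\[
h'(x)=\int_{x_1}^xe^{x'-x}\iota'(x')\,dx' .
\]
By doubling, the monotone function $\iota$ has bounded increments over unit
intervals. So $h'$ is bounded, and $R=e^{h(\log Z)}$ lies between two constant
multiples of $I_*(Z)^{1/2}$. By \eqref{tilde} and It\^o's formula,
\begin{equation}\label{pqk}
p=\rho(\theta(Z)-a)\beta(X),\qquad q=h'(\log Z)\theta(Z)\beta(X),\qquad
k=\pm\frac{\beta^2(X)}{4I_*(Z)} .
\end{equation}
The bounds \eqref{pair} for $p$ and $k$ follow, and so does the bound for $q$ if
$a=0$. If $a>0$, then $\theta$ is bounded above and away from zero on
$[z_0,\infty)$. So $I_*(e^x)$ is comparable to $1+x-x_1$, whence
$h'(x)\leq C/I_*(e^x)$. The bound for $q$ follows again.
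\end{proof}

The next theorem extends the zero-one law of Mijatovi\'c and Urusov (2012b) to
the non-Markovian process $X$. Limits are taken as $t\uparrow\xi$.

\begin{theo}\label{class}
Assume (A) and $|\rho|<1$. The following hold under $\Pt$, and so do their
analogues at $\ell'$.

(i) If $\J=\mathbb R$, then $\xi=\varphi_\xi=\infty$ a.s. Otherwise $X$ converges
a.s.\ to a finite endpoint of $\J$.

(ii) Let $r'<\infty$ and $0\leq g\in L^1_{loc}(\J)$. Almost surely on
$\{X\to r'\}$, the integral $\int_0^\xi g(X)\,d\qv X$ is finite if and only if
$\int_0^{r'}(r'-x)g(x)\,dx<\infty$.

(iii) If $r'<\infty$, then $\Pt(X\to r')>0$. If $\vt(r)<\infty$, then
$\Pt(X\to r',\ \xi\leq T)>0$ for every $T>0$.
\end{theo}

\begin{proof}
The events $\Omega_n=\{\inf_{t<\xi}Z_t>1/n\}$, $n\geq2$, exhaust the space. On
$\Omega_n$, the pair of Lemma \ref{ispair} with $z_0=1/n$ has $\nu=\xi$. If
$r'<\infty$, Proposition \ref{upper} with $x\uparrow r'$ gives
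\begin{equation}\label{green}
\Et[L^y_\nu]\leq C_0(r'-y),\qquad y\in\J .
\end{equation}
Integrating \eqref{green} against $g$ over $(0,r')$ proves the ``if'' part of (ii).

\emph{Step 1: paths that tend to $r'$.} We adapt the argument of Jeulin (1982).
Let $E\subset\Omega_n\cap\{X\to r'\}$ be an event of $\bigvee_i\F_{T_i}$ with
$\Pt(E)>0$. For $0<y<x<r'$ put $B=\{\tau_x<\nu,\ L^y_{\tau_x}\leq c(x-y)\}$. By
Proposition \ref{lower}, $\Pt(B\,|\,\F_{\tau_y})\leq e^c(1-c_0)\leq1-c$ for small
$c>0$. For each $i$ we have $\tau_y\geq T_i$ when $y$ is near $r'$. By L\'evy's
zero-one law, $\pi_y=\Pt(E\,|\,\F_{\tau_y})$ therefore tends to $\one_E$ in $L^1$ as
$y\uparrow r'$. Moreover
\[
\Pt(E\cap B)\leq\Et|\one_E-\pi_y|+\Et[\pi_y\one_B]
\leq\Et|\one_E-\pi_y|+(1-c)\Pt(E).
\]
So for all $y$ near $r'$ and all $x\in(y,r')$,
\begin{equation}\label{jeulin}
\Pt\big(E\cap\{L^y_\xi>c(x-y)\}\big)\geq c\,\Pt(E)/2 .
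\end{equation}
Suppose $r'=\infty$. Since $L^y_\xi<\infty$ on $E$, letting $x\to\infty$
contradicts \eqref{jeulin}. Hence $X$ a.s.\ does not tend to an infinite endpoint.

Suppose $r'<\infty$. Then \eqref{jeulin} gives
$\Et[L^y_\xi;E]\geq c^2\Pt(E)(r'-y)/2$. Apply this to
$E=\Omega_n\cap\{X\to r',\ \int_0^\xi g(X)d\qv X\leq n\}$ and integrate against $g$.
If $\Pt(E)>0$ for some $n$, we get $\int_0^{r'}(r'-y)g(y)dy<\infty$. This
completes (ii).

\emph{Step 2: paths that tend to no endpoint.} If $X$ stayed in a compact subset
of $\J$, Proposition \ref{upper} and \eqref{clock} would give
$\varphi_\xi<\infty$. Then $Z$ would be bounded by Lemma \ref{basic}(ii), which is
impossible by the definition of $T_n$. So a path that tends to no endpoint
crosses some rational interval $[y,x]$ upward infinitely often.

By Proposition \ref{lower}, applied to successive crossings, this forces
$L^y_\xi=\infty$ a.s. Proposition \ref{upper}, applied after each $T_i$, then shows
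that $X$ visits every rational point of $\J$ after each $T_i$. Thus every compact
subinterval is crossed infinitely often, and for each $y\in\J$ we have
$L^y_\xi=\infty$ a.s.\ on these paths. By \eqref{green} and its analogue at $\ell'$,
such paths have probability zero unless $\J=\mathbb R$. By \eqref{clock} and
Fubini's theorem, $\xi=\varphi_\xi=\infty$ on them. Together with Step 1 this
proves (i).

\emph{Step 3: proof of (iii).} Let $C_0$ be the constant that corresponds to
$z_0=1$, and let $T>0$. Fix $y_1\in\J$. If $\vt(r)<\infty$, take $y_1$ so close to
$r'$ that $C_0\int_{y_1}^{r'}(r'-x)f(x)dx\leq T/8$. Since $\theta(z)\to a$, we can
choose $y\in(y_1,r')$ and then $m\geq4$ such that
\begin{equation}\label{choice}
\tfrac12C_0(r'-y)+C_0(r'-y_1)\sup_{z\geq m}|\theta(z)-a|\int_{y_1}^y|\beta|
\leq\tfrac14(y-y_1).
\end{equation}
Let $S$ be the first time that $X=y$ and $Z\geq m^2$. We condition on the event
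$\{S<(T/2)\wedge\xi\}$, which has positive probability by Lemma \ref{reach}. Let
$S'$ be the minimum of $\xi$ and the first time after $S$ that $Z=m$ or $X=y_1$.

By Lemma \ref{basic}(iii), $Z$ returns to $m$ with probability at most $1/4$. By
Tanaka's formula for $(X-y)^-$, together with \eqref{pqk}, \eqref{green} and
\eqref{choice}, we stop at $X=y_1$ with probability at most $1/4$. So $S'=\xi$ with
probability at least $1/2$, and then $X\to r'$ by (i). If $\vt(r)<\infty$, the mean
of $S'-S$ is at most $T/8$ by \eqref{clock} and \eqref{green}. So $S'-S>T/2$ has
probability at most $1/4$, and the second claim follows.
\end{proof}

\section{Generalization of the results of Bernard, Cui and McLeish}\label{s4}

\subsection{Necessary and sufficient conditions}

For $|\rho|<1$, Propositions 4.1 and 4.2 of Bernard, Cui and McLeish (2017) are
the case $\eta(z)=z$ of the next two theorems.

\begin{theo}\label{mart}
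Assume (A) and $|\rho|<1$. Then $Z$ is a martingale if and only if at least one of
the following holds:

(1) $\vt(\ell)=\vt(r)=\infty$,

(2) $\vt_b(r)<\infty$ and $\vt(\ell)=\infty$,

(3) $\vt_b(\ell)<\infty$ and $\vt(r)=\infty$,

(4) $\vt_b(\ell)<\infty$ and $\vt_b(r)<\infty$.

\noindent If none of them holds, then $\E^P[Z_T]<1$ for every $T>0$.
\end{theo}

\begin{proof}
By Lemma \ref{basic}(i) and (ii),
\begin{equation}\label{defect}
1-\E^P[Z_T]=\Pt(\xi\leq T,\ \varphi_\xi=\infty),\qquad T\in(0,\infty].
\end{equation}
One of (1)--(4) holds exactly when no endpoint has both $\vt<\infty$ and
$\vt_b=\infty$. Suppose this is so. On $\{\xi<\infty\}$, $X$ tends to a finite
endpoint by Theorem \ref{class}(i). By Theorem \ref{class}(ii) with $g=f$, and by
\eqref{clock} and \eqref{tests}, $\vt$ is finite at the corresponding endpoint of
$J$. Hence so is $\vt_b$, and the choice $g=\beta^2$ gives $\varphi_\xi<\infty$.
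Thus \eqref{defect} vanishes for $T<\infty$.

Conversely, suppose that, say, $\vt(r)<\infty=\vt_b(r)$. By Theorem \ref{class}, the
event $\{X\to r',\ \xi\leq T\}$ has positive probability for every $T>0$, and
$\varphi_\xi=\infty$ on it.
\end{proof}

\begin{theo}\label{ui}
Assume (A) and $|\rho|<1$. Then $Z$ is a uniformly integrable martingale if and
only if at least one of the following holds:

(1) $\vt_b(r)<\infty$ and $\st(\ell)=-\infty$,

(2) $\vt_b(\ell)<\infty$ and $\st(r)=\infty$,

(3) $\vt_b(\ell)<\infty$ and $\vt_b(r)<\infty$.
\end{theo}

\begin{proof}
By \eqref{defect}, uniform integrability is equivalent to
$\Pt(\varphi_\xi<\infty)=1$. By Theorem \ref{class} with $g=\beta^2$, this holds
exactly when $\st$ is finite at some endpoint and $\vt_b$ is finite at every
endpoint where $\st$ is finite.
\end{proof}

For superlinear local volatility the factor plays no role.

\begin{theo}\label{strict}
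Assume (B) and $|\rho|<1$. Then $\E^P[Z_T]<1$ for every $T>0$.
\end{theo}

\begin{proof}
We show that, under $\Pt$, $Z$ can explode while $X$ stays in a small interval.
Here $a=0$, so $X=s(Y)$ is a $P$-local martingale up to $\zeta$. Let $D$ be a
primitive of $|\beta|$, and let $x_*\in\J$ be a point where $D$ has a positive
derivative. Let $C_0$ be the constant of Proposition \ref{upper} for the pair of
Lemma \ref{ispair} with $z_0=1$. Choose a compact interval $\Delta\subset\J$,
centred at $x_*$, with $C_0|\Delta|\int_\Delta f\leq T/8$. At both ends of $\Delta$,
the function $D$ differs from $D(x_*)$ by at least some $\delta_*>0$.

By (B), $d\log I_\infty/d\log z=-1/(\theta^2I_\infty)\leq-1/C$ for $z\geq1$. Hence
$t_j=I_\infty(2^{j/2})^{1/2}$ and $\delta_j=t_j^{1/8}$ decay at least geometrically.
Take $j_0\geq2$ with $\sum_{j\geq j_0}\delta_j<\delta_*$. Let $S$ be the first time
that $X=x_*$ and $Z\geq2^{j_0}$. We condition on $\{S<(T/2)\wedge\xi\}$, which has
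positive probability by Lemma \ref{reach}. Let $\tau$ be the first time after $S$
that $X$ hits an end of $\Delta$, and put
\[
S_j=\inf\{t\geq S:Z_t\geq2^j\}\wedge\tau\wedge\xi,\qquad j\geq j_0 .
\]
Let $E_j$ be the event that $|D(X_t)-D(X_{S_j})|=\delta_j$ for some
$t\in[S_j,S_{j+1}]$ with $t<\xi$. If $\tau<\xi$, then some $E_j$ occurs.

We estimate the probability of $E_j$ given $\F_{S_j}$, on $\{S_j<\tau\wedge\xi\}$.
Lemma \ref{basic}(iii) with $z=2^{j/2}$ shows that $\varphi_\xi-\varphi_{S_j}>t_j$
has $\Pt$-probability at most $2^{-j/2}+2t_j$. Next let
\[
V(x)=\int_{X_{S_j}}^x(x-x')\beta^2(x')\,dx'\geq0 .
\]
If $x\in\Delta$ and $|D(x)-D(X_{S_j})|=\delta_j$, split the interval from $X_{S_j}$
to $x$ into two parts, on each of which $\int|\beta|=\delta_j/2$. By the
Cauchy--Schwarz inequality, the first part has
$\int\beta^2\geq\delta_j^2/(4|\Delta|)$, and the second has length at least
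$\delta_j^2/(4\int_\Delta\beta^2)$. So $V(x)\geq\delta_j^4/C_\Delta$, where
$C_\Delta=16|\Delta|\int_\Delta\beta^2$.

Under $P$, $V(X)-\frac12\varphi$ is a local martingale after $S_j$. So the
$P$-probability that $E_j$ is realized while $\varphi-\varphi_{S_j}\leq t_j$ is at
most $C_\Delta t_j/(2\delta_j^4)$. At that moment $Z\leq2Z_{S_j}$, so by
\eqref{dens} the $\Pt$-probability is at most twice as large. Altogether $E_j$ has
$\Pt$-probability at most $2^{-j/2}+2t_j+C_\Delta t_j^{1/2}$. If $j_0$ is large
enough, $\tau<\xi$ therefore has probability at most $1/4$.

The probability that $Z$ returns to $1$ is at most $1/4$. By Proposition
\ref{upper} and \eqref{clock}, the time from $S$ to the first of $\tau$, $\xi$ and
this return has mean at most $T/8$. It exceeds $T/2$ with probability at most
$1/4$. Hence, with probability at least $1/4$, $X$ stays in $\Delta$ after $S$ and
$\xi\leq T$. On this event $Z_{T_n}=n+1$ for large $n$, so $Z_\xi=\infty$. Lemma
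\ref{basic}(i) concludes the proof.
\end{proof}

\begin{co}\label{cev}
Let $|\rho|<1$. Let $\eta(z)=z^\alpha$ or, more generally, let $\eta$ be regularly
varying at infinity with index $\alpha\in\mathbb R$.

(i) If $\alpha<1$, then $Z$ is a martingale if and only if
$P(\varphi_{T\wedge\zeta}<\infty)=1$ for all $T<\infty$. It is a uniformly
integrable martingale if and only if $P(\varphi_\zeta<\infty)=1$. Neither property
depends on $\rho$ or on $\alpha$.

(ii) If $\alpha>1$, then $Z$ is a strict local martingale on $[0,T]$ for every
$T>0$.
\end{co}

\begin{proof}
Part (ii) is Theorem \ref{strict}. In part (i), condition (A) holds with $a=0$.
Theorems 3.2 and 3.1(ii) of Bernard, Cui and McLeish (2017) state that the two
properties of $\varphi$ are equivalent, respectively, to the conditions of Theorems
\ref{mart} and \ref{ui} written with $s,v,v_b$.
\end{proof}

\subsection{Sharpness of the assumptions}

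\begin{theo}\label{sharp}
Let $\theta$ be monotone with a finite limit $a$ at infinity, and let
$I(2z)\leq CI(z)$ for $z\geq1$. Suppose that $(\theta-a)^2I$ is unbounded on
$[1,\infty)$. Then for each $\rho\neq0$ there is a model with locally bounded
coefficients in which $\vt(\ell)=\vt(r)=\infty$ and $\E^P[Z_1]\leq3/4$.
\end{theo}

A positive concave $\eta$ is non-decreasing, and its $\theta$ is non-increasing.
So for concave $\eta$, $a=\theta(\infty)$ and $0<|\rho|<1$, the test of Theorem
\ref{mart} is correct for all factors \emph{if and only if} \eqref{key} holds.

\begin{proof}
Let $V(z)=2\int_1^{z\vee1}(1-x/z)\,x\eta^{-2}(x)dx$. In any model, the $\Pt$-drift of
$V(Z)$ is $\one_{\{Z>1\}}d\varphi$. Hence, for $z>1$ and $u>0$,
\begin{equation}\label{Vbound}
\Pt(Z\text{ reaches }z\text{ while }\varphi\leq u)\leq u/V(z).
\end{equation}
Since $V(z)\geq I(z/2)-1$ for $z\geq2$, we have $V(\infty)=\infty$ and
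$\limsup_{z\to\infty}(\theta(z)-a)^2V(z)=\infty$.

For $j\geq0$ let $\epsilon_j=2^{-j-1}$. Choose $K_j$ so large that a Brownian motion
$B$ started at zero satisfies
\begin{equation}\label{Bj}
B_{\epsilon_j}+K_j\int_0^{\epsilon_j}\one_{\{B_t>0\}}dt>1
\end{equation}
with probability at least $1-2^{-j-4}$. Then choose $z_j>1$ such that
$b_j=(2^{-j-4}V(z_j))^{1/2}$ increases with $j$ and
$|\rho(\theta(z_j)-a)|\,b_j\geq K_j$.

Take $J=\mathbb R$, $x_0=0$, $\sigma=1$ and $\mu=-a\rho b$. Here $b=0$ on
$(-\infty,0)$ and $|b|=b_j$ on $[j,j+1)$, with the sign that makes
$\rho(\theta-a)b\geq0$. Then $\st(x)=x$ and $\vt(\pm\infty)=\infty$. Under $\Pt$,
\[
dY_t=d\Wt_t+|\rho(\theta(Z_t)-a)b(Y_t)|\,dt .
\]
Let $\tau_j$ be the hitting time of $j$. By Lemma \ref{basic}(iii) and
\eqref{Vbound}, the following three statements hold together, for all $j$, with
probability at least $1-\frac12-\frac18-\frac18=\frac14$:
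\begin{itemize}
\item $Z$ stays above $1/2$;
\item $Z<z_j$ as long as $\varphi\leq b_j^2$;
\item if $\tau_j$ is finite, \eqref{Bj} holds for $B_t=\Wt_{\tau_j+t}-\Wt_{\tau_j}$.
\end{itemize}

On this event we show by induction that $\tau_j\leq1-2^{-j}$. This is clear for
$j=0$. Suppose it holds for $j$, and that $Y$ does not hit $j+1$ by time
$t_j=\tau_j+\epsilon_j<1$. Before $t_j\wedge\xi$ we have $\Wt\leq Y<j+1$, hence
$\varphi\leq b_j^2$ and $Z<z_j$. So $\xi>t_j$. Moreover $Y_{\tau_j+t}\geq j+B_t$ for
$t\leq\epsilon_j$. Since $|\theta-a|$ is non-increasing, the drift is at least $K_j$
whenever $B_t>0$. Now \eqref{Bj} gives $Y_{t_j}>j+1$, a contradiction.

Thus $\xi\leq1$ and $Y$ is unbounded. If $Z_\xi$ were finite, $\theta(Z)$ and $\varphi$
would be bounded. By the Cauchy--Schwarz inequality the total drift of $Y$ would
then be finite, which is impossible. So $Z_\xi=\infty$, and Lemma \ref{basic}(i)
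applies.
\end{proof}

For $\eta(z)=z$ the tests remain valid at $|\rho|=1$, and their outcome does not
depend on $x_0$. For other non-negative powers no criterion of this kind can
exist.

\begin{pr}\label{perfect}
Let $|\rho|=1$ and $\eta(z)=z^\alpha$, with $\alpha\geq0$ and $\alpha\neq1$. There are
coefficients satisfying \eqref{ES} for which $Z$ is a martingale for some values of
$x_0$ and a strict local martingale for others.
\end{pr}

\begin{proof}
Changing the sign of $b$ if necessary, take $\rho=1$. Let $\mu=0$, $\sigma=1$,
$R=Z^{1-\alpha}/|1-\alpha|$ and $\kappa=\alpha/(2|1-\alpha|)$.

\emph{Case $\alpha>1$.} Take $J=(0,\infty)$ and $b=-1$. Then
$d(R-Y)=\kappa R^{-1}dt$ before $\zeta$. If $x_0<R_0$, then $R\geq R_0-x_0>0$, so $Z$
is a bounded martingale.

If $x_0>R_0$, put $y=x_0-R_0$ and $\Gamma=R-(Y-y)$. Then $\Gamma_0=0$, and until the
time $\tau$ at which $Y$ hits $y$ we have $0\leq\Gamma\leq R$. Hence
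$d(\Gamma^2)\leq2\kappa\,dt$ and $R_\tau^2\leq2\kappa\tau$. As $\tau$ is arbitrarily
small with positive probability, the conclusion of Lemma \ref{reach} holds at the
point $y$. That lemma was the only use of $|\rho|<1$ in the proof of Theorem
\ref{strict}, where we may take $x_*=s(y)$. So $Z$ is a strict local martingale.

\emph{Case $0\leq\alpha<1$.} Take $J=(-\infty,1)$, with $b=-1$ on $(-\infty,0]$ and
$b(y)=1/(1-y)$ on $(0,1)$. While $Y<0$ and $Z>0$, we have
$d(R+Y)=-\kappa R^{-1}dt\leq0$. If $x_0<-R_0$, then $Y$ stays negative as long as
$Z>0$. So $dZ=-Z^\alpha dW$ until absorption, and $Z$ is a martingale because the
coefficient grows at most linearly.

If $x_0\in(0,1)$, consider under $\Pt$ the event that $x_0+\Wt$ hits $1$ before $0$
and before time $T$. It has positive probability. The drift of $Y$ is positive on
$(0,1)$, so on this event $Y\geq x_0+\Wt>0$ and $\xi\leq T$. Also
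\[
-d\log(1-Y)=b(Y)\,d\Wt+\big(\theta(Z)+\tfrac12\big)d\varphi .
\]
If $Z_\xi$ were finite, Lemma \ref{basic}(ii) would make $\log(1-Y)$ bounded,
contrary to the definition of $T_n$. So $Z_\xi=\infty$ and $\E^P[Z_T]<1$.
\end{proof}

\begin{re}\label{zlog}
In Theorem \ref{strict}, condition (B) cannot be weakened to $I_\infty<\infty$,
although that is the exact condition for $dZ=\eta(Z)dW$. Take
$\eta(z)=z\log(e+z)$, $J=(0,\infty)$, $\mu=0$, $\sigma=b=1$ and $\rho<0$. On
$\{Z_\xi=\infty\}$ we have $\xi=\varphi_\xi<\infty$ by Lemma \ref{basic}(iii). The
function $H(z)=\int_1^zdx/\eta(x)$ tends to infinity, and
$dH(Z)\leq d\Wt^{(1)}+\theta(Z)dt$. So $\int_0^\xi\theta(Z)dt=\infty$ on this event.
Then $Y=x_0+\Wt+\rho\int\theta(Z)dt$ would tend to $-\infty$, which is impossible.
Hence $Z$ is a uniformly integrable martingale.
\end{re}

\section{Examples of correlated local-stochastic volatility models}\label{s5}

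Throughout this section $|\rho|<1$.

\subsection{Non-exploding factors}

If $\zeta=\infty$ a.s., then $\varphi_T<\infty$ for all $T<\infty$. By Corollary
\ref{cev}, $Z$ is then a martingale for every $\alpha<1$ and every admissible $b$.
No moment of $\varphi_T$ is needed. For instance, let $Y$ be a Brownian motion and
$b(y)=\exp(y^4)$. Then $Z$ is a martingale for every $\alpha<1$. For $\alpha=1$,
Theorem \ref{mart} shows that it is a martingale only when $\rho=0$.

Sublinear growth of $\eta$ is not enough for this conclusion. The function
$\eta(z)=z/\log(e+z)$ satisfies the hypotheses of Theorem \ref{sharp} with $a=0$.
So for each $\rho\neq0$, some locally bounded $b$ makes $Z$ a strict local
martingale, although $Y$ is a Brownian motion.

\subsection{Stopped Heston, 3/2 and Hull--White factors}

Let $J=(0,\infty)$ and $b(y)=\sqrt y$. In the models below $m,\epsilon>0$. The values
of the test functions are computed in Section 5 of Bernard, Cui and McLeish (2017).
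\begin{itemize}
\item \emph{Stopped Heston:} $dY=\kappa(m-Y)dt+\epsilon\sqrt Y\,dW$ with $\kappa>0$.
Here $s(\infty)=\infty$. Each of $v(0)$ and $v_b(0)$ is finite exactly when
$2\kappa m<\epsilon^2$.
\item \emph{3/2:} $dY=(mY-\kappa Y^2)dt+\epsilon Y^{3/2}dW$ with $\kappa\in\mathbb R$.
Here $v(0)=v_b(0)=v_b(\infty)=\infty$, and $v(\infty)<\infty$ exactly when
$\epsilon^2+2\kappa<0$.
\item \emph{Hull--White:} $dY=mY\,dt+\epsilon Y\,dW$. Here
$v(0)=v(\infty)=v_b(\infty)=\infty$. Also $v_b(0)<\infty$ exactly when
$2m<\epsilon^2$, and in that case $s(\infty)=\infty$.
\end{itemize}
Table \ref{tab} collects the consequences for $\eta(z)=z^\alpha$. The column
$\alpha=1$ is due to Bernard, Cui and McLeish. By Theorem \ref{mart} it holds for
every $\eta(z)=z\,(1+O((\log z)^{-1/2}))$.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c}
Factor & Martingale, & UI martingale, & Martingale, & Martingale,\\
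 & $\alpha<1$ & $\alpha<1$ & $\alpha=1$ & $\alpha>1$\\\hline
Stopped Heston & always & $2\kappa m<\epsilon^2$ & always & never\\
3/2 & $\epsilon^2+2\kappa\geq0$ & never & $\epsilon^2+2\kappa\geq2\rho\epsilon$ & never\\
Hull--White & always & $2m<\epsilon^2$ & $\rho\leq0$ & never
\end{tabular}
\caption{Necessary and sufficient conditions for $|\rho|<1$ (UI: uniformly
integrable).}\label{tab}
\end{table}

\section{Concluding remarks}\label{s6}

For $|\rho|<1$, the martingale property and the uniform integrability of
$dZ=Z^\alpha b(Y)dW^{(1)}$ are now decided for every real $\alpha$ and every factor
satisfying \eqref{ES}. For concave local volatility, \eqref{key} is the exact range
of validity of the martingale test. Three questions are not settled here. We give
no criterion for functions $\eta$ outside (A) and (B), such as those of Theorem
\ref{sharp} and Remark \ref{zlog}. We do not show that (B) or the doubling
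conditions are necessary. Finally, for $|\rho|=1$ we show that a criterion must
involve the initial state, but we do not determine it.

\end{document}
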